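# On the Coverage Accuracy of Bias-Corrected Kernel Inference: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calonico, Cattaneo, and Farrell (2018) expand the coverage error of undersmoothed, bias-corrected, and robust bias-corrected confidence intervals for a density and for a regression function. We derive all six expansions from one short argument, whose only external inputs are Esseen's smoothing inequality and the Fuk–Nagaev inequality. No earlier Edgeworth theorem is used, and no cumulant of a Studentized statistic is computed. For local polynomials, the terms due to the random design cancel. The calculation corrects the printed coefficients of $(nh)^{-1}$ and identifies a variance term that must be kept in one regression case.

## 1 Introduction

Kernel-based confidence intervals must deal with smoothing bias. One can undersmooth, subtract a bias estimate, or subtract it and also adjust the standard error. Calonico, Cattaneo, and Farrell (2018, hereafter CCF) compare these methods through coverage expansions for densities (their Theorem 1) and local polynomials (their Theorem 2). This paper gives a simpler proof of both theorems.

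For densities, CCF take the validity of the expansion from Hall (1992b) and then compute four moments of the $t$-statistic. For regression, they split the variance estimator into many pieces, control these through a series of lemmas, and evaluate some two dozen mixed moments. Three observations replace this work.

1. After a smooth cutoff, the nonlinear part of the statistic perturbs Fourier frequencies only slightly. Cramér's condition therefore disposes of all frequencies above a small power of $nh$. Below that level, crude Taylor bounds suffice.
2. If the estimator is centered at its population counterpart, bias and variance mismatch act essentially as a shift and a rescaling of the critical value.
3. A $t$-statistic is unchanged when its weights are rescaled. With a suitable scaling, the error in the local polynomial weights is orthogonal to the population weights, and its contribution cancels.

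We cover the same intervals, bandwidth sequences, and evaluation points as CCF. Their printed statements need some corrections, which Remarks 1 and 2 list.

The closest earlier work on kernel methods is Hall (1991, 1992a,b), together with CCF and its extension to uniform expansions in Calonico, Cattaneo, and Farrell (2022). The usual route transforms a multivariate expansion, as in Bhattacharya and Ghosh (1978). Our Theorem 3 is instead a triangular-array result of the type studied by Chibisov (1972, 1980). Partial Cramér conditions appear in Bai and Rao (1991) and Götze and Bloznelis (2021, Remark 4). Moving the standard error across the inequality is familiar from Student's statistic (e.g., Hall and Wang, 2004). Centering at population least squares coefficients follows White (1980), and stacking two fits follows Newey (1984). Rothenberg (1988) has fixed-design, Gaussian analogues of our terms $\Delta_0,\Delta_1$. The Fourier cutoff and the subadditivity inequality used in Section S.3 are standard devices.

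Sections 2 and 3 state the results for densities and local polynomials, and Section 4 concludes. The supplement that follows the references contains all proofs.

## 2 Density Estimation and Inference

Throughout, $h,b\to0$ are bandwidths, $\rho=h/b$, $s=\sqrt{nh}$, $X_h=(X-x)/h$, and $\mathbb E_h=h^{-1}\mathbb E$. The standard Normal density is $\phi$. In Theorems 1 and 2, $z=\Phi^{-1}(1-\alpha/2)$.

**Assumption 1.** The $X_i$ are i.i.d. with a density $f$ that is continuous and positive near $x$. The kernel $K$ and the derivative $L^{(k)}$ of a second kernel, $k\ge2$, are bounded, even, and supported on $[-1,1]$, with $\int K=1$ and $\int L^{(k)}=0$.

CCF's assumptions imply these. Subtracting the estimated bias amounts to using the kernel
$$M(u)=K(u)-\rho^{1+k}\mu_{K,k}L^{(k)}(\rho u),\qquad \mu_{K,k}=\textstyle\int u^kK(u)\,du/k!.$$
For a kernel $N$, let $\hat f_N=(nh)^{-1}\sum_iN(X_{h,i})$ and $\sigma_N^2=h^{-1}\mathbb V[N(X_h)]$. Let $\hat\sigma_N^2$ be the sample analogue, with divisor $n$. The intervals are $I=[\hat f_N\pm z\hat\sigma_{N_*}/s]$ in three cases:

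- **(a)** undersmoothing, with $N=N_*=K$;
- **(b)** bias correction, with $N=M$, $N_*=K$, and $\rho\to0$;
- **(c)** robust bias correction, with $N=N_*=M$ and $\rho\to\bar\rho<\infty$.

Put $\eta=s(\mathbb E\hat f_N-f(x))$, $\sigma=\sigma_N$, $\tau=\sigma_{N_*}$, and $\lambda=\sigma^2/\tau^2-1$.

Let $\xi$ and $Z$ be a scalar and a vector function of one observation. We say that *Cramér's condition* holds if, for some $c>0$ and all large $n$,
$$\bigl|\mathbb E\exp\{it(\xi+u'Z)\}\bigr|\le1-ch\qquad\text{whenever }|t|\ge1,\ |u|\le c.\tag{C}$$
For the density we take $\xi=(N-\mathbb EN)/\sigma$ and $Z=\xi^2$, with $N$ evaluated at $X_h$.

CCF impose a bound $1-ch$ on the characteristic function of $(N,N^2)$ outside each neighborhood of the origin. (Their display omits the Jacobian $h$, and for (a) is to be read with $K$ in place of $M$.) This implies (C). Indeed, $\mathbb EN=O(h)$, so the coefficient of $N$ in $t(\xi+u\xi^2)$ stays away from zero.

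With $\vartheta_j=\int N^j$, define
$$q_1(N)=\frac{\vartheta_4}{\vartheta_2^2}\frac{z^3-3z}{6}-\frac{\vartheta_3^2}{\vartheta_2^3}\frac{z^5+2z^3-3z}{9},\qquad q_2(N)=-\frac z{\vartheta_2},\qquad q_3(N)=\frac{2\vartheta_3z^3}{3\vartheta_2^2}.$$

**Theorem 1.** *Suppose that Assumption 1 and (C) hold, $nh\to\infty$, and $\eta\to0$. In each of cases (a)–(c),*
$$\mathbb P[f(x)\in I]=1-\alpha+\Bigl\{\frac{q_1(N_*)}{nh}+\eta^2q_2(N_*)+\frac{\eta\,q_3(N_*)}{\sqrt{nh}}\Bigr\}\frac{\phi(z)}{f(x)}-\lambda z\phi(z)+o\Bigl(\frac1{nh}+\eta^2\Bigr)+O(\lambda^2).$$
*In (a) and (c), $\lambda=0$. In (b), $\lambda=\rho^{1+k}(\Omega_1+\rho^k\Omega_2)$, where*
$$\Omega_1=\frac{2\operatorname{Cov}[K,M-K]}{\rho^{1+k}\,\mathbb V[K]}\qquad\text{and}\qquad\Omega_2=\frac{\mathbb V[M-K]}{\rho^{1+2k}\,\mathbb V[K]}$$
*are bounded.*

**Remark 1.** The statement differs from CCF's Theorem 1 in three ways.

- They print $(z^5-4z^3+15z)/9$, in an unsimplified form, as the last factor of $q_1$. The correct factor is the one above, which is also that of Student's statistic (Hall, 1992b, Chapter 2).
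- The mismatch term has the sign given in their supplement.
- The remainder is additive, as in their supplement. It can be written as their factor $1+o(1)$ whenever the leading terms do not cancel.

## 3 Local Polynomial Estimation and Inference

Let $m(X)=\mathbb E[Y|X]$, $\varepsilon=Y-m(X)$, and $v(X)=\mathbb V[Y|X]$. The estimator has degree $p$, and its bias is estimated by a fit of degree $q>p$. At a boundary point, neighborhoods of $x$ are one-sided.

**Assumption 2.** The $(Y_i,X_i)$ are i.i.d. Near $x$, the density $f$ of $X$ and the function $v$ are continuous and positive, $m$ has $q+1$ bounded derivatives, and $\mathbb E[|Y|^{8+2\delta}|X]$ is bounded for some $\delta\in(0,1]$. The kernels $K,L$ are nonnegative, bounded, even, and compactly supported, with positive integrals.

Let $r_p(u)=(1,\dots,u^p)'$, $\mathbf k_p=K(X_h)r_p(X_h)$, and $\mathbf k_q=\rho L(X_b)r_q(X_b)$. Unit vectors $e_j$ are indexed from zero. The *uncorrected fit* has $\mathbf k=\mathbf k_p$, $\mathbf r=r_p(X_h)$, and $A=\mathbf k\mathbf r'$. The *corrected fit* has
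$$\mathbf k=\begin{pmatrix}\mathbf k_p\\ \mathbf k_q\end{pmatrix},\qquad \mathbf r=\begin{pmatrix}0\\ r_q(X_b)\end{pmatrix},\qquad A=\begin{pmatrix}\mathbf k_pr_p(X_h)'&\mathbf k_pX_b^{p+1}e_{p+1}'\\0&\mathbf k_qr_q(X_b)'\end{pmatrix}.$$
For either fit, set
$$\hat A=\frac1{nh}\sum_iA_i,\quad \hat\beta=\frac{\hat A^{-1}}{nh}\sum_i\mathbf k_iY_i,\quad \hat\theta'=e_0'\hat A^{-1},\quad \hat\sigma^2=\frac1{nh}\sum_i(\hat\theta'\mathbf k_i)^2(Y_i-\mathbf r_i'\hat\beta)^2.$$
For the uncorrected fit, $e_0'\hat\beta$ and $\hat\sigma^2$ are CCF's $\hat m$ and $\hat\sigma^2_{\rm us}$. For the corrected fit, block inversion shows that they are $\hat m-\hat B_m$ and $\hat\sigma^2_{\rm rbc}$.

The population counterparts are
$$\bar A=\mathbb E_hA,\quad\beta=\bar A^{-1}\mathbb E_h[\mathbf kY],\quad\theta'=e_0'\bar A^{-1},\quad\ell=\theta'\mathbf k,\quad\psi=\mathbf kY-A\beta,\quad\tilde\varepsilon=Y-\mathbf r'\beta.$$
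Then $\mathbb E\psi=0$, and $\eta=s(e_0'\beta-m(x))$ is CCF's scaled bias. Put
$$\sigma^2=\mathbb E_h[(\theta'\psi)^2],\quad\tau^2=\mathbb E_h[\ell^2\tilde\varepsilon^2],\quad\tilde\sigma^2=\mathbb E_h[\ell^2v],\quad\xi=\theta'\psi/\sigma,\quad Z=(\mathbf kY,\operatorname{vec}A,\ell^2\varepsilon^2).$$

CCF's Cramér condition, again read as a bound on a characteristic function, implies (C). Indeed, $\xi+u'Z$ is a linear combination of the coordinates of their vector. Its coefficient vector stays away from zero, because $\mathbb E_h[(\xi+u'Z)\xi]\ge1/2$ for small $u$.

With $\tilde\kappa_j=\mathbb E_h[(\ell\varepsilon)^j]/\tilde\sigma^j$, $\Sigma=\mathbb E_h[\mathbf k\mathbf k'v]$, and $\Xi=\bar A^{-1}\Sigma(\bar A^{-1})'$, define
$$\Delta_0=\tilde\sigma^{-2}\mathbb E_h\bigl[\ell^2\{\mathbf r'\Xi\mathbf r-2v\,\mathbf r'\bar A^{-1}\mathbf k\}\bigr],\qquad\Delta_1=\tilde\sigma^{-4}\mathbb E_h\bigl[\ell^2\{(\mathbf r'\Xi e_0)^2-2v\ell\,\mathbf r'\Xi e_0\}\bigr],$$
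$$q_1=\tilde\kappa_4\frac{z^3-3z}6-\tilde\kappa_3^2\frac{z^5+2z^3-3z}9+\Delta_0z+\Delta_1(z^3-z),\qquad q_2=-\frac z{\tilde\sigma^2},\qquad q_3=\frac{2\tilde\kappa_3z^3}{3\tilde\sigma}.$$

The intervals are $I=[e_0'\hat\beta\pm z\hat\sigma/s]$ in three cases:

- **(a)** everything comes from the uncorrected fit;
- **(b)** the center and $\eta,\sigma,\xi,Z$ come from the corrected fit, while $\hat\sigma,\tau,q_1,q_2,q_3$ come from the uncorrected fit, and $\rho\to0$;
- **(c)** everything comes from the corrected fit, and $\rho\to\bar\rho<\infty$.

As before, $\lambda=\sigma^2/\tau^2-1$.

**Theorem 2.** *Suppose that Assumption 2 and (C) hold, $nh\to\infty$, and $\eta\to0$. In each of cases (a)–(c), at interior and boundary points,*
$$\mathbb P[m(x)\in I]=1-\alpha+\Bigl\{\frac{q_1}{nh}+\eta^2q_2+\frac{\eta\,q_3}{\sqrt{nh}}-\lambda z\Bigr\}\phi(z)+o\Bigl(\frac1{nh}+\eta^2\Bigr)+O(\lambda^2).$$
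*In (a), $\lambda=0$. In (b), $\lambda=\rho^{p+2}(\Omega_1+\rho^{p+1}\Omega_2)+O(h^{2p+2})$, with bounded $\Omega_1,\Omega_2$ given in (S.9). In (c), $\lambda=O(h^{2p+4}+b^{2q+2})$, and $\lambda=0$ if $K=L$, $\rho=1$, and $q=p+1$.*

**Remark 2.** The comments on the sign and the remainder in Remark 1 apply again. We need only $\eta\to0$, where CCF assume $\eta\log(nh)\to0$. Our $q_1$ replaces their twelve-term formula, which lacks the $z^5$ term. In (b), the term $O(h^{2p+2})$ is $o(\rho^{p+2})$.

CCF omit $\lambda$ in (c). This is harmless when $\bar\rho>0$ and $|\eta|\ge csh^{p+3}$, the bias orders used in their corollaries, since then $\lambda=o(|\eta|/s)$. It is not harmless in general. Section S.4.4 gives an example with $\bar\rho=0$ in which $\lambda$ dominates.

## 4 Conclusion

All six coverage expansions follow from one expansion for a polynomial in normalized sums. The coefficient of $(nh)^{-1}$ is that of a self-normalized sum, plus two terms due to estimated residuals in regression. Randomness of the local polynomial weights contributes nothing to it.

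---

# Supplement

## S.1 Notation

A function $g$ of one observation, possibly depending on $n$, is *admissible* if it has fixed dimension and $\mathbb E_h|g|+\mathbb E_h|g|^{4+\delta}=O(1)$. Here $\delta\in(0,1]$ is fixed. Write
$$\mathbb Gg=\frac1s\sum_{i=1}^n(g_i-\mathbb Eg),\qquad\text{so that}\qquad\frac1{nh}\sum_{i=1}^ng_i=\mathbb E_hg+\frac{\mathbb Gg}s.$$
For scalar functions, $\langle g_1,\dots,g_j\rangle=\mathbb E_h\prod_l(g_l-\mathbb Eg_l)$ and $\|g\|^2=\langle g,g\rangle$. The Hermite polynomials are $H_j=(-1)^j\phi^{(j)}/\phi$. We use two classical inequalities.

**Esseen** (Petrov, 1975, Chapter V). Let $F(-\infty)=0$ and $F(\infty)=1$, and let $F'$ be bounded and integrable, with Fourier transform $\hat F$. For any random variable $X$ and any $t_*>0$,
$$\sup_w|\mathbb P[X\le w]-F(w)|\le C\int_{|t|\le t_*}\frac{|\mathbb Ee^{itX}-\hat F(t)|}{|t|}\,dt+\frac{C\sup|F'|}{t_*}.$$

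**Fuk–Nagaev** (Nagaev, 1979, Corollary 1.8). For independent centered $V_i$, $\gamma\ge2$, and $w>0$,
$$\mathbb P\Bigl[\Bigl|\sum V_i\Bigr|\ge w\Bigr]\le C_\gamma w^{-\gamma}\sum\mathbb E|V_i|^\gamma+2\exp\Bigl(-c_\gamma w^2\Big/\sum\mathbb EV_i^2\Bigr).$$

For $W=\mathbb Gg$ with $g$ admissible, the second inequality gives
$$\mathbb P[|W|>w]\le Cs^{-2-\delta}w^{-4-\delta}+Ce^{-cw^2},\qquad\text{and hence}\qquad\mathbb E|W|^{4+\delta/2}=O(1).\tag{S.1}$$

## S.2 Main Result: Edgeworth Expansion

Let $g$ be an admissible vector whose coordinates include $\xi$ and $Z$, with $\mathbb E\xi=0$ and $\|\xi\|=1$. Put $W=\mathbb Gg$, $S=\mathbb G\xi$, and $\kappa_j=\mathbb E_h\xi^j$. Consider
$$\tilde T=S+R_1(W)/s+R_2(W)/s^2,$$
where $R_1,R_2$ are real polynomials of degrees at most two and three, with coefficients $O(\log s)$.

Two linear functionals describe the expansion. The first, $E_0$, takes the expectation of a polynomial as if $W$ were Gaussian with means $y\langle g_j,\xi\rangle$ and covariances $\langle g_j,g_l\rangle$. The result is a polynomial in $y$. The second acts on polynomials of degree at most two by $E_11=0$ and
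$$E_1W_j=\tfrac12y^2\langle g_j,\xi,\xi\rangle,\qquad E_1(W_jW_l)=y\langle g_j,g_l,\xi\rangle+E_0W_j\,E_1W_l+E_1W_j\,E_0W_l.$$
Define
$$P_1=\frac{\kappa_3y^3}6+yE_0R_1,$$
$$P_2=\frac{(\kappa_4-3h)y^4}{24}+\frac{\kappa_3^2y^6}{72}+\frac{\kappa_3y^4}6E_0R_1+yE_1R_1+yE_0R_2+\frac{y^2}2E_0(R_1^2).$$
Let $F(w)$ be $\Phi(w)$ plus the image of $P_1/s+P_2/s^2$ under the substitution
$$y^j\mapsto-H_{j-1}(w)\phi(w).\tag{S.2}$$
Then $\sup|F'|=O(1)$, and $\hat F(t)=e^{y^2/2}(1+P_1/s+P_2/s^2)$ at $y=it$.

**Theorem 3.** *Let $s\to\infty$ and let (C) hold. Suppose that $R_1(W)=R^\circ(\mathbb GZ)+\mathbb G\zeta_0$, where $R^\circ$ has degree at most two and coefficients $O(\log s)$, and $\|\zeta_0\|\le\omega=O(\log s)$. Then, for some $\nu>0$,*
$$\sup_w|\mathbb P[\tilde T\le w]-F(w)|=O\bigl(s^{-2}(\omega+s^{-\nu})\bigr).$$

The covariance matrix of $W$ may be singular. The bound is uniform over polynomials that satisfy the hypotheses with the same constants.

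## S.3 Proof of Main Result

We may center $g$. Let $a=s^\nu$, with $\nu<1/5$ to be chosen small. Write $\tilde O(r)$ for $O(ra^C)$, where the exponent $C$ does not depend on $\nu$.

### S.3.1 Low Frequencies

Let $|t|\le a^4$ and $y=it$. For real $x_1,x_2$,
$$|e^{i(x_1+x_2)}-1-ix_1-ix_2+x_1^2/2|\le C(x_1^2+|x_2|)^{1+\delta/8}.$$
This follows from Taylor's theorem if $x_1^2+|x_2|\le1$, and from the triangle inequality otherwise. Take $x_j=tR_j/s^j$ and use (S.1) to get
$$\mathbb Ee^{y\tilde T}=\mathbb E\Bigl[e^{yS}\Bigl(1+\frac{yR_1}s+\frac{yR_2+y^2R_1^2/2}{s^2}\Bigr)\Bigr]+\tilde O(s^{-2-\delta/4}).\tag{S.3}$$
Since $h/s^2=1/n$, Taylor's theorem also gives
$$\mathbb Ee^{y\xi/s}=1+\frac1n\Bigl\{\frac{y^2}2+\frac{\kappa_3y^3}{6s}+\frac{\kappa_4y^4}{24s^2}+\tilde O(s^{-2-\delta})\Bigr\}.$$
Raising this to the $n$th power,
$$\mathbb Ee^{yS}=e^{y^2/2}\Bigl\{1+\frac{\kappa_3y^3}{6s}+\frac{(\kappa_4-3h)y^4}{24s^2}+\frac{\kappa_3^2y^6}{72s^2}+\tilde O(s^{-2-\delta})\Bigr\}.$$

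The functional $\mathbb E^y[\,\cdot\,]=\mathbb E[\,\cdot\,e^{yS}]/\mathbb Ee^{yS}$ integrates against a complex product measure of total mass one. Cumulants under it therefore add over observations. Expanding $e^{y\xi/s}$ within one observation shows that the means and covariances of $W$ under $\mathbb E^y$ are
$$y\langle g_j,\xi\rangle+\frac{y^2}{2s}\langle g_j,\xi,\xi\rangle+\tilde O(s^{-2})\qquad\text{and}\qquad\langle g_j,g_l\rangle+\frac ys\langle g_j,g_l,\xi\rangle+\tilde O(s^{-2}).$$
Its cumulants of orders three and four are $O(nh/s^3)=O(1/s)$. Only four moments of $g$ are needed for these statements. Expressing moments through cumulants gives
$$\mathbb E^yR_1=E_0R_1+\frac{E_1R_1}s+\tilde O(s^{-2}),\quad\mathbb E^yR_2=E_0R_2+\tilde O(s^{-1}),\quad\mathbb E^y(R_1^2)=E_0(R_1^2)+\tilde O(s^{-1}).$$
Substitution in (S.3) yields $\mathbb Ee^{it\tilde T}-\hat F(t)=\tilde O(s^{-2-\delta/4})$. Fix $\nu$ so small that this is $O(s^{-2}a^{-2})$.

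### S.3.2 High Frequencies

Let $a^4\le|t|\le t_*$, where $t_*=\tfrac14\sqrt c\,s^2/(\omega+a^{-1})$ and $c$ is the constant in (C).

*Reduction to linear statistics.* Let $P$ be a real polynomial on $\mathbb R^d$ of degree at most three, with coefficients bounded by $B\in[1,s^3]$. Let $\chi:\mathbb R^d\to[0,1]$ be smooth, compactly supported, and equal to one on the unit ball.

The function $J(w)=\chi(w/a)e^{iP(w)}$ has $j$th derivatives $O((Ba^2)^j)$, on a support of volume $O(a^d)$. Integration by parts gives $|\hat J(u)|\le C_ja^d(Ba^2/|u|)^j$ for every $j\ge0$. For $j$ large, the integral of $|\hat J|$ over $|u|>Ba^3$ is therefore $O(a^d(Ba^3)^da^{-j})=O(s^{-3})$.

By Fourier inversion, $J$ is thus uniformly within $O(s^{-3})$ of a mixture of the functions $e^{iu'w}$ with $|u|\le Ba^3$. The mixing measure is complex and has total variation at most $s^C$. The mixture itself is bounded by two.

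Apply this to $tR^\circ/s$ as a function of $\mathbb GZ$, with $B=1+|t|a/s$. Apply it also to $tR_2/s^2$ as a function of $W$, with $B=1+|t|a/s^2$. Both cutoffs equal one when $|W|\le a$. Multiplying the two mixtures and using independence, we obtain
$$|\mathbb Ee^{it\tilde T}|\le C\,\mathbb P[|W|>a]+O(s^{-3})+s^C\sup_{u_1,u_2}|\mathbb Ee^{i(\varphi_1+\varphi_2)}|^n.\tag{S.4}$$
Here
$$\varphi_1=\frac{t\xi+u_1'Z}s,\qquad\varphi_2=\frac{t\zeta_0}{s^2}+\frac{u_2'g}s,\qquad|u_j|\le a^3+\frac{|t|a^4}{s^j}.$$
In particular $|u_1|=o(|t|)$. Treating $|t|\le s$ and $|t|>s$ separately also gives
$$\|\varphi_2\|\le\bigl(\tfrac14\sqrt c+o(1)\bigr)\min(1,|t|/s).$$

*The linear bound.* For a scalar function $\varphi$ with independent copy $\varphi^*$, define $\Lambda(\varphi)\ge0$ by
$$\Lambda(\varphi)^2=h^{-1}\bigl(1-|\mathbb Ee^{i\varphi}|^2\bigr)=(2h)^{-1}\mathbb E|e^{i(\varphi-\varphi^*)}-1|^2.$$
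The second form shows that $\Lambda$ is subadditive and that $\Lambda(\varphi)\le\|\varphi\|$.

Let $j=\lceil s/|t|\rceil$. Condition (C) applies to $j\varphi_1$, so $j\Lambda(\varphi_1)\ge\Lambda(j\varphi_1)\ge\sqrt c$. Since $1/j\ge\frac12\min(1,|t|/s)$, for large $n$ we have
$$\Lambda(\varphi_1+\varphi_2)\ge\Lambda(\varphi_1)-\|\varphi_2\|\ge\tfrac15\sqrt c\,\min(1,|t|/s).$$
Consequently
$$|\mathbb Ee^{i(\varphi_1+\varphi_2)}|^n\le\exp\{-s^2\Lambda(\varphi_1+\varphi_2)^2/2\}\le e^{-ca^8/50}.$$
By (S.1) and (S.4), $|\mathbb Ee^{it\tilde T}|=O(s^{-2}a^{-2})$. The same bound holds for $\hat F(t)$ because of its Gaussian factor.

### S.3.3 Inversion

We have shown that $|\mathbb Ee^{it\tilde T}-\hat F(t)|=O(s^{-2}a^{-2})$ for all $|t|\le t_*$. The difference is also $O(|t|)$, because $\mathbb E|\tilde T|=O(1)$. Using the latter bound for $|t|\le s^{-3}$, Esseen's inequality gives an error
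$$O(s^{-2}a^{-2}\log s+1/t_*)=O\bigl(s^{-2}(\omega+a^{-1})\bigr).\qquad\blacksquare$$

## S.4 Computing the Terms of the Expansion

### S.4.1 A Generic Studentized Statistic

Let $T$ be the $t$-statistic underlying $I$, and put $\mu=\eta/\sigma$. The critical value $z$ is now arbitrary. We write $\approx$ for equality of polynomials in $(y,z)$ up to $o(1)$ coefficients.

In each application we will verify that $\sigma$ is bounded away from zero and infinity, that $\lambda\to0$, and that the following three properties hold.

**(i)** On the event $|W|\le s^{1/8}$,
$$\frac\tau\sigma T=\frac{\mu+S+(Q+\mu U)/s+V/s^2+O(s^{-5/2})}{\{1+D/s+\Delta/s^2+O(s^{-5/2})\}^{1/2}}.$$
Here $U,D$ are linear forms in $W$, $Q,\Delta$ are quadratic forms, and $V$ is a polynomial of degree at most three. All coefficients are bounded, and $Q,U$ depend only on $\mathbb GZ$.

**(ii)** $D=\mathbb G\zeta$, where $\mathbb E_h(\zeta-\xi^2)^2\to0$. In the norm $\|\cdot\|$, $\zeta$ is within some $\omega\to0$ of a bounded linear combination of $Z$.

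**(iii)** $E_0Q\approx E_0U\approx0$ and, for some bounded $c_*,\Delta_0,\Delta_1$,
$$P_*:=yE_1Q+\frac{y^2}2E_0(Q^2-zQD)+yE_0\Bigl(V-\frac{z\Delta}2\Bigr)\approx c_*(y^2-zy)-\frac{zy}2(\Delta_0+\Delta_1y^2).$$

By (S.1), the event in (i) fails with probability $o(s^{-2})$. On that event, expand the square root. The inequality $\tau T/\sigma\le z$ becomes $\tilde T\le z-\mu+O((1+|z|)s^{-5/2})$, with
$$R_1=Q+\mu U-zD/2,\qquad R_2=V-z\Delta/2+zD^2/8.$$
By (ii), Theorem 3 applies with $|z|\omega$ in place of $\omega$. Uniformly in $|z|\le\log s$, it gives
$$\mathbb P[\tau T/\sigma\le z]=F(z-\mu)+o(s^{-2})+O(|z|\omega s^{-2}).\tag{S.5}$$
The same holds with strict inequality. It remains to evaluate $F(z-\mu)$. By (ii) and $h\to0$,
$$E_0D\approx\kappa_3y,\qquad E_1D\approx\kappa_4y^2/2,\qquad E_0(D^2)\approx\kappa_4+\kappa_3^2y^2.$$

*First order.* The term $\mu U$ contributes $o(|\mu|/s)$ and can be dropped. Since $E_0Q$ is even in $y$ and $E_0D$ is a multiple of $y$, the image of the rest of $P_1$ under (S.2), at $w=z$, is exactly $p_1(z)\phi(z)$ for an even polynomial $p_1$.

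Moreover, $P_1\approx\kappa_3(y^3/6-zy^2/2)$, which has image $\kappa_3\phi(w)\{zw/2-(w^2-1)/6\}$. The derivative of this image at $w=z$ is $-\kappa_3z^3\phi(z)/3$. Moving to $w=z-\mu$ therefore adds $\mu\kappa_3z^3\phi(z)/3+o(|\mu|)$.

*Second order.* Substitution gives
$$P_2\approx\kappa_4\Bigl(\frac{y^4}{24}-\frac{zy^3}4+\frac{z^2y^2+zy}8\Bigr)+\kappa_3^2\Bigl(\frac{y^6}{72}-\frac{zy^5}{12}+\frac{z^2y^4+zy^3}8\Bigr)+P_*.$$
At $w=z$, the image of $y^2-zy$ is $-\{H_1(z)-z\}\phi(z)=0$, so $c_*$ drops out. Inserting $H_0,\dots,H_5$ in the remaining terms gives $\bar q(z)\phi(z)/2$, where
$$\bar q(z)=\kappa_4\frac{z^3-3z}6-\kappa_3^2\frac{z^5+2z^3-3z}9+\Delta_0z+\Delta_1(z^3-z).$$

Expanding $\Phi(z-\mu)$ as well, we obtain, uniformly for bounded $z$,
$$\mathbb P\Bigl[\frac\tau\sigma T\le z\Bigr]=\Phi(z)+\phi(z)\Bigl\{\frac{p_1(z)}s-\mu+\frac{\bar q(z)}{2s^2}-\frac{\mu^2z}2+\frac{\mu\kappa_3z^3}{3s}\Bigr\}+o(s^{-2}+\mu^2).\tag{S.6}$$
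By (S.5) and monotonicity, this also holds uniformly over all real $z$ if $O(\omega s^{-2}\log s)$ is added to the remainder.

Coverage is the event $|\tau T/\sigma|\le z(1+\lambda)^{-1/2}$, with $z=\Phi^{-1}(1-\alpha/2)$. When (S.6) is differenced at the two endpoints, the even terms cancel. What remains is
$$\mathbb P[|T|\le z]=1-\alpha+\phi(z)\Bigl\{\frac{\bar q(z)}{s^2}-\mu^2z+\frac{2\mu\kappa_3z^3}{3s}-\lambda z\Bigr\}+o(s^{-2}+\mu^2)+O(\lambda^2).\tag{S.7}$$

### S.4.2 Proof of Theorem 1

The kernels are uniformly bounded, and $\mathbb E_h|M-K|^j=O(\rho^{j(1+k)-1})$ for $j\ge1$. Thus they and their centered squares are admissible.

A change of variables gives $\mathbb E_hN^j=f(x)\int N_*^j+o(1)$, where $M$ is first replaced by $K$ if $\rho\to0$. If $\bar\rho>0$, then $\int M^2$ stays away from zero, because $\int M=1$ and the support is bounded. Hence $\sigma$ stays away from zero in every case.

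The formula for $\lambda$ in (b) is the expansion of $\mathbb V[K+(M-K)]$. The $\Omega_j$ are bounded because $|M-K|\le C\rho^{1+k}$ and $\mathbb E_h(M-K)^2=O(\rho^{1+2k})$.

Let $\zeta=(N_*-\mathbb EN_*)^2/\tau^2$. We have the exact identities
$$s(\hat f_N-f(x))/\sigma=\mu+S,\qquad\hat\sigma_{N_*}^2/\tau^2=1+\mathbb G\zeta/s-h(\mathbb GN_*)^2/(\tau s)^2.$$
So (i) holds with $Q=U=V=0$ and $\Delta=-h(\mathbb GN_*)^2/\tau^2$. Since $h\to0$, (iii) holds with $c_*=\Delta_0=\Delta_1=0$. Property (ii) holds because $\zeta=\xi^2$ in (a) and (c), while $\mathbb E_h(\zeta-\xi^2)^2=O(\rho^{1+2k})$ in (b).

Finally, insert $\sigma^2=f(x)\vartheta_2+o(1)$ and $\kappa_j=f(x)\vartheta_j/\sigma^j+o(1)$ in (S.7), with $\vartheta_j=\int N_*^j$. $\blacksquare$

### S.4.3 Proof of Theorem 2

*Population quantities.* The diagonal blocks of $\bar A$ converge to positive definite matrices, at interior and boundary points alike. So $\bar A^{-1}$ is bounded, and its off-diagonal block is $O(\rho^{p+1})$. Also $\mathbf k$ is bounded, $\mathbb E_h|\mathbf k|=O(1)$, and $|A|\le C|\mathbf k|$.

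Let $\beta^\circ$ contain the scaled Taylor coefficients $h^jm^{(j)}(x)/j!$, $j\le p$, followed for the corrected fit by $b^jm^{(j)}(x)/j!$, $j\le q$. Then $\beta-\beta^\circ=\bar A^{-1}\mathbb E_h[\mathbf km-A\beta^\circ]$. For the uncorrected fit, $\mathbf km-A\beta^\circ=O(h^{p+1})\mathbf k$. For the corrected fit, its two blocks are $O(h^{p+2})\mathbf k_p$ and $O(b^{q+1})\mathbf k_q$. Hence, on the support of $\mathbf k$,
$$\psi=\mathbf k\varepsilon+o(|\mathbf k|),\qquad\theta'\psi=\ell\varepsilon+O(\omega_1|\mathbf k|),\qquad\tilde\varepsilon=\varepsilon+O(\omega_2).\tag{S.8}$$
Here $\omega_1=\omega_2=h^{p+1}$ for the uncorrected fit. For the corrected fit, $\omega_1=h^{p+2}+\rho^{p+1}b^{q+1}$ and $\omega_2=b^{q+1}$.

The remainders in (S.8) depend on $X$ alone, so they are orthogonal to $\varepsilon$. For each fit, therefore, $\sigma^2=\tilde\sigma^2+O(\omega_1^2)$ and $\tau^2=\tilde\sigma^2+O(\omega_2^2)$.

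Label the two fits us and rbc. Since $\ell_{\rm rbc}-\ell_{\rm us}=O(\rho^{p+2})L(X_b)$, the quantities
$$\Omega_1=\frac{2\mathbb E_h[\ell_{\rm us}(\ell_{\rm rbc}-\ell_{\rm us})v]}{\rho^{p+2}\tilde\sigma_{\rm us}^2},\qquad\Omega_2=\frac{\mathbb E_h[(\ell_{\rm rbc}-\ell_{\rm us})^2v]}{\rho^{2p+3}\tilde\sigma_{\rm us}^2}\tag{S.9}$$
are bounded, and $\tilde\sigma_{\rm rbc}^2/\tilde\sigma_{\rm us}^2=1+\rho^{p+2}(\Omega_1+\rho^{p+1}\Omega_2)$.

Both variances stay away from zero. Each fit reproduces constants, so $\mathbb E_h\ell=1$, and Cauchy–Schwarz applies whenever the support of $\ell$ has probability $O(h)$. The only other case is the corrected fit with $\rho\to0$, where the variance ratio tends to one.

This proves the stated orders of $\lambda$. In (a), $\psi=\mathbf k\tilde\varepsilon$, so $\lambda=0$. The same is true in (c) when $K=L$, $\rho=1$, and $q=p+1$, because the first block of $\beta$ then repeats the first $p+1$ entries of the second.

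*Properties (i) and (ii) in cases (a) and (c).* Let $g$ consist of $\xi$, $Z$, $\psi$, and the entries of $\mathbf k\mathbf k'\tilde\varepsilon^2$, $\mathbf k\mathbf k'\tilde\varepsilon\,\mathbf r_j$, and $\mathbf k\mathbf k'\mathbf r_j\mathbf r_l$, where $j,l$ index coordinates. Each is bounded by $C|\mathbf k|(1+Y^2)$, so $g$ is admissible. Put
$$\Psi=\mathbb G\psi,\qquad\Sigma_*=\mathbb E_h[\mathbf k\mathbf k'\tilde\varepsilon^2],\qquad\mathbf D=\mathbb G[\mathbf k\mathbf k'\tilde\varepsilon^2].$$
Exactly, $\hat A=\bar A+\mathbb GA/s$ and $\hat\beta-\beta=\hat A^{-1}\Psi/s$. Thus $T=(\eta+\hat\theta'\Psi)/\hat\sigma$.

Multiply numerator and denominator by $\pi=\tau^2/(\hat\theta'\Sigma_*\theta)$. On $|W|\le s^{1/8}$, Taylor's theorem gives
$$\pi=1+U/s+U_2/s^2+O(|W|^3/s^3),\qquad\pi\hat\theta=\theta+G/s+G_2/s^2+O(|W|^3/s^3),$$
with $U,G$ linear and $U_2,G_2$ quadratic in $\mathbb GA$. By construction, $(\pi\hat\theta)'\Sigma_*\theta$ is constant as a function of $\mathbb GA$. Therefore, identically,
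$$G'\Sigma_*\theta=G_2'\Sigma_*\theta=0.\tag{S.10}$$

The numerator has the form in (i), with $Q=G'\Psi/\sigma$ and $V=G_2'\Psi/\sigma+\mu U_2$. Both $\mathbb GA$ and $\Psi$ are linear in $\mathbb GZ$. For the denominator, expand the square in
$$\pi^2\hat\sigma^2=\frac1{nh}\sum_i(\pi\hat\theta'\mathbf k_i)^2\bigl(\tilde\varepsilon_i-\mathbf r_i'\hat A^{-1}\Psi/s\bigr)^2$$
and write each average as $\mathbb E_h+\mathbb G/s$. By (S.8), the population mean in the cross term is $O(\omega_2)$. Using (S.10), we obtain, up to forms with $O(\omega_2)$ coefficients,
$$\tau^2D=\theta'\mathbf D\theta=\mathbb G[\ell^2\tilde\varepsilon^2],$$
$$\tau^2\Delta=2G'\mathbf D\theta+G'\Sigma_*G-2\mathbb G[\ell^2\tilde\varepsilon\mathbf r]'\bar A^{-1}\Psi+(\bar A^{-1}\Psi)'\,\mathbb E_h[\ell^2\mathbf r\mathbf r']\,\bar A^{-1}\Psi.\tag{S.11}$$
All Taylor remainders are $O((1+|W|)^4/s^3)=O(s^{-5/2})$. This proves (i). Property (ii) follows from (S.8), because $\ell^2\varepsilon^2$ is a coordinate of $Z$.

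*Property (iii) in cases (a) and (c).* The coefficients in (iii) are polynomials in bounded coefficients and bounded moments of $g$ of order at most four. By (S.8), they change by $o(1)$ if we set $\psi=\mathbf k\varepsilon$, $\tilde\varepsilon=\varepsilon$, and $\mu=0$. Then $\Sigma_*=\Sigma$ and $\sigma=\tau=\tilde\sigma$. After dividing $\theta,G,G_2$ by $\tilde\sigma$, we may take $\tilde\sigma=1$.

Under $E_0$, the vector $\Psi$ has mean $y\Sigma\theta$ and covariance $\Sigma$. Because $\mathbb E[\varepsilon|X]=0$, the matrix $\mathbb GA$ has mean zero and is independent of $\Psi$. By (S.10), $G$ and $G_2$ annihilate the mean of $\Psi$. With $c_1=\mathbb E[G'\Sigma G]$ and $c_2=\mathbb E[G'\mathbf D\theta]$, it follows that
$$E_0U=E_0Q=E_0V=E_0(QD)=0,\qquad E_0(Q^2)=c_1,\qquad E_1Q=c_2y.$$
For $QD$, every term in the Gaussian third-moment formula contains $E_0G$, $\operatorname{Cov}(G,\Psi)$, or $G'\Sigma\theta$, and each of these vanishes. For $E_1Q$, only the third-moment term survives, and it equals $c_2y$ because $\psi\xi=\mathbf k\mathbf k'\theta\varepsilon^2$.

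Apply $E_0$ to (S.11), writing each product as a covariance plus a product of means. This gives
$$E_0\Delta=2c_2+c_1+\Delta_0+\Delta_1y^2,$$
with $\Delta_0,\Delta_1$ as in Section 3. Hence (iii) holds with $c_*=c_2+c_1/2$. The whole effect of the random weights lies in $c_*$, which does not appear in (S.7).

*Case (b).* Let $g$ contain the coordinates for both fits, and use the factor $\pi$ of the uncorrected fit. The denominator is then that of (a). The corrected weights are $\hat\theta_{\rm rbc}=(\hat\theta_{\rm us},O(\rho^{p+1}))$, and the same bound holds for the derivatives of the second block with respect to $\hat A$.

So (i) holds as before, and (ii) holds with $\omega=O(h^{p+1}+\rho^{p+1})$. By (S.8) and $\rho\to0$, all coefficients in (iii) differ by $o(1)$ from those of (a). Thus (iii) holds with the uncorrected $\Delta_0,\Delta_1$.

In every case $\kappa_j=\tilde\kappa_j+o(1)$ and $\sigma=\tilde\sigma+o(1)$, so (S.7) is Theorem 2. $\blacksquare$

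### S.4.4 The Variance Term in Theorem 2(c)

Take $X$ uniform on $[-1,1]$, $x=0$, $m(X)=X^4$, and independent standard Normal errors. Let $p=1$, $q=3$, $h=n^{-1/2}$, and $b=1/\log n$, with Epanechnikov kernels.

Condition (C) holds. On a set of $X$ with probability at least $ch$, $|\ell|$ is bounded away from zero. There, for small $u$, the derivative of $\xi+u'Z$ in $\varepsilon\in[-1,1]$ is bounded away from zero and infinity. The conditional characteristic function therefore has modulus bounded away from one for $|t|\ge1$.

The kernel-weighted cubic projection of $u^4$ is $2u^2/3-1/21$. Hence $\tilde\varepsilon=\varepsilon+b^4/21+o(b^4)$ for $|X|\le h$, and the remaining values of $X$ carry a vanishing share of $\mathbb E_h\ell^2$. Since $\omega_1=O(h^2)$, we get $\eta=O(n^{-3/4})$ and $\lambda\sim-b^8/441$.

By Theorem 2, the coverage error has exact order $(\log n)^{-8}$, whereas the three terms displayed by CCF are $O(n^{-1/2})$. The term $\lambda$ therefore cannot be dropped in general.
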